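\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\frL}{\mathfrak L}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frU}{\mathfrak U}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frt}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title[BRST cohomologies with non-flat moment maps]{BRST cohomologies for quantum Hamiltonian reductions with non-flat moment maps}
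\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the BRST cohomology of differential operators on an arbitrary representation of a connected reductive group $G$. Outside an explicit finite union of affine subspaces of parameters, it is the tensor product of the quantum Hamiltonian reduction with the de Rham cohomology of $G$. This extends a theorem of Kuwabara to non-flat moment maps. For quiver varieties we determine exactly the parameters at which the formula fails. We also prove that good and ugly gauge theories of cotangent type have flat moment maps, which answers a question of Nakajima for these theories.
\end{abstract}

\maketitle

\section{Introduction}

Quantizations of Kleinian singularities \cite{H}, spherical symplectic reflection algebras of wreath products \cite{EGGO} and quantized hypertoric varieties \cite{MVdB} all arise by quantum Hamiltonian reduction. Their moment maps are flat. For a general Nakajima quiver variety the moment map need not be flat.

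We recall the construction. Let $G$ be a connected reductive group over $\C$ and $V$ a finite-dimensional $G$-module. Let $\mu:T^*V\to\g^*$ be the moment map and $X_0=\mu^{-1}(0)\git G$. The action gives a Lie algebra homomorphism $\mu_\D:\g\to\D(V)$ into the differential operators on $V$. For a character $c$ of $\g$ put
\[
 \mu_c=\mu_\D+c,\qquad \frL_c=\D(V)/\D(V)\mu_c(\g),\qquad \D(X_0,c)=\frL_c^G .
\]
The BRST cohomology is a derived version of $\D(X_0,c)$. It receives an injective homomorphism of graded algebras (Proposition~\ref{prop:double})
\[
 \Theta_c:\D(X_0,c)\otimes H^\bullet_{DR}(G)\longrightarrow H^\bullet_{BRST,c}(\g,\D(V)).
\]

Kuwabara \cite{Ku} proved that the two sides are isomorphic under the following hypotheses: $\mu$ is flat; $G$ acts freely on the nonempty semistable part of $\mu^{-1}(0)$; the quotient of that part is birational over $X_0$; $X_0$ is normal; and $\D(X_0,c)$ has finite global dimension. We will see that, in the presence of flatness, the other hypotheses are easy to remove. The substantial problem is to remove flatness.

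Two earlier results bear on this problem. For framed quivers, Bezrukavnikov and Losev \cite{BL} showed that $\D(X_0,c)$ is the algebra of global sections of the quantized quiver variety when $c$ is Zariski generic, and they work on a generic locus where the higher Lie algebra homology of $\D(V)$ also vanishes. McGerty and Nevins \cite{MN} gave an effective condition under which modules with unstable support have no invariants. It depends on a stability parameter and excludes infinite families of parallel hyperplanes. Both results lead to sufficient conditions for $\Theta_c$ to be bijective. We give a finite criterion for every pair $(G,V)$, and a necessary and sufficient one for quiver varieties.

Put $\kappa=c+\frac12\Tr_V$. For a cocharacter $\nu$ of a maximal torus put
\[
 \Delta(\nu)=\tfrac12\sum_{w}|w(\nu)|-\sum_{\alpha>0}|\alpha(\nu)|,
\]
where $w$ runs over the weights of $V$, with multiplicity, and $\alpha$ over the positive roots. Let $\Sigma$ be the finite set of primitive generators of the rays of the hyperplane arrangement defined by the weights and roots. (See Section~\ref{sec:prelim} if the action has infinite kernel.) We call $c$ \emph{resonant} if
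\begin{equation}\label{eq:res}
 c(\nu)\in\Z\quad\text{and}\quad|\kappa(\nu)|\le-\Delta(\nu)\qquad\text{for some }\nu\in\Sigma .
\end{equation}

\begin{theorem}[Theorem~\ref{thm:general}]\label{thm:A}
Let $G$ be connected reductive and $V$ any $G$-module. If $c$ is not resonant, or if $\mu$ is flat, then $\Theta_c$ is an isomorphism of graded algebras.
\end{theorem}

Next let $Q$ be a quiver with vertex set $I$. As in \cite{Ku}, it has no loops. Let $V$ be its space of representations of dimension $\bv$, and $G=\prod_iGL(v_i)/\C^*$. We regard $\kappa$ as a vector in $\C^I$ with $\kappa\cdot\bv=0$. Let $(\ ,\ )$ be the symmetric Cartan form and $p(\bv)=1-\frac12(\bv,\bv)$. We call $c$ \emph{exceptional} if there is a positive real root $\beta<\bv$ such that
\begin{equation}\label{eq:exc}
 (\bv,\beta)\ge2\quad\text{and}\quad \kappa\cdot\beta+\tfrac12(\bv,\beta)\in\{1,2,\dots,(\bv,\beta)-1\}.
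\end{equation}

\begin{theorem}[Theorem~\ref{thm:quiver}]\label{thm:B}
Let $\bv$ be a positive root which is indivisible or satisfies $(\bv,\bv)\neq0$. The following are equivalent:
\begin{enumerate}
\item $\Theta_c$ is an isomorphism;
\item $H^{-1}_{BRST,c}(\g,\D(V))=0$;
\item $\D(X_0,c)$ has Gelfand--Kirillov dimension $2p(\bv)$;
\item $c$ is not exceptional.
\end{enumerate}
\end{theorem}

A framing can be encoded by an extra vertex of dimension one \cite{C1}. So Theorem~\ref{thm:B} covers every nonempty smooth Nakajima quiver variety of a loop-free quiver, and every parameter. For general $(G,V)$, non-resonance is only a sufficient condition. It is never satisfied if some $\nu\in\Sigma\cap[\g,\g]$ has $\Delta(\nu)\le0$.

The function $\Delta$ is the exponent in the monopole formula for Coulomb branches. A gauge theory is called good or ugly if $\Delta$ is positive on nonzero cocharacters. Nakajima asked whether this forces $\mu^{-1}(0)$ to be a complete intersection of the expected dimension (\cite[\S2(iv)]{N1}, \cite[\S3]{N2}). For quivers the question can be studied with the flatness criteria of Crawley-Boevey \cite{C1} and Su \cite{Su}; see also \cite{W}. The proof of Theorem~\ref{thm:A} requires an answer for all symplectic modules of the form $T^*V$.

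\begin{theorem}[Theorem~\ref{thm:flat}]
If $\Delta(\nu)>0$ for every nonzero cocharacter $\nu$, then $\mu:T^*V\to\g^*$ is flat.
\end{theorem}

Several of our methods have earlier sources. Lemma~\ref{lem:dim} is in the spirit of the dimension estimates for quivers in \cite{C2}. Proposition~\ref{prop:unstable} is a variant of the theorem of \cite{MN}. It gives an inequality on a whole face of the arrangement, which is what allows a single finite set $\Sigma$ to serve for all stability parameters. Its proof adapts the Koszul complex technique of \v Spenko and Van den Bergh \cite{SVdB} and Vogan's treatment of lowest $K$-types \cite{V}. The reflections of Section~\ref{sec:refl} follow Maffei \cite{Ma} and the quantum version in \cite{BL}. The new point there is the behaviour of the algebras $\D(X_0,c)$ themselves at every parameter.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:red} contains the flatness theorem and the study of modules with unstable support. In Section~\ref{sec:quiver} we compare the algebras attached to different dimension vectors of a quiver. Section~\ref{sec:brst} recalls the BRST complex. In Section~\ref{sec:comp} we prove Theorems~\ref{thm:A} and~\ref{thm:B} and give examples.

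\section{Preliminaries}\label{sec:prelim}

Fix a maximal torus $T\subset G$, and identify its cocharacters with a lattice in $\frt_\R$. For a one-parameter subgroup $\lambda$ acting on a vector space $N$, we write $N^{\ge a}$ for the sum of the weight spaces of weight at least $a$, and use $N^{>a}$, $N^{\le a}$, $N^0$ similarly. Let $\|\lambda\|_N$ be the sum of the absolute values of the weights. Then $\Delta=\Delta_{G,V}=\frac12(\|\cdot\|_V-\|\cdot\|_\g)$.

For $\lambda\in\frt_\R$ define
\begin{align*}
 F(\lambda)&=\{\nu\in\frt_\R: u(\nu)\ge0\text{ for all weights $u$ of $V\oplus V^*\oplus\g$ with }u(\lambda)\ge0\},\\
 \fra(\lambda)&=\{\nu\in\frt_\R: w(\nu)=0\text{ for all weights $w$ of $V$ with }w(\lambda)=0\}.
\end{align*}
The cones $F(\lambda)$ are the closed faces of the arrangement. We have $\lambda\in F(\lambda)\subset\fra(\lambda)$, and $\Delta$ is linear on $F(\lambda)$. In general, $\Sigma$ denotes any finite set of nonzero cocharacters such that each $F(\lambda)$ is the cone spanned by $\Sigma\cap F(\lambda)$.

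Let $\theta$ be a rational character of $G$. The semistable locus $\frX\subset T^*V$ is the union of the sets $\{f\neq0\}$, where $f\in\C[T^*V]$ is semi-invariant of weight a positive multiple of $\theta$. If a one-parameter subgroup $\lambda$ fixes a point of $\frX$, then $\theta(\lambda)=0$.

We use the following facts about affine $G$-varieties \cite{PV}. Every point has a limit in a closed orbit under some one-parameter subgroup (Hilbert--Mumford). Points of closed orbits have reductive stabilizers (Matsushima). These stabilizers fall into finitely many conjugacy classes, and the corresponding loci are constructible (Luna).

We give $\D(V)$ the Bernstein filtration. The characteristic variety of a finitely generated module $M$ is denoted by $\Ch M\subset T^*V$.

\section{Quantum Hamiltonian reduction}\label{sec:red}

\subsection{Hamiltonian reduction}

\begin{lemma}\label{lem:stable}
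Let $H$ be a connected reductive group and $N$ an $H$-module with $\Delta_{H,N}(\lambda)>0$ for all nontrivial one-parameter subgroups $\lambda$. Then $\dim N\ge\dim H$.
\end{lemma}

\begin{proof}
Let $\lambda$ be nontrivial and suppose that $H\cdot N^{\ge0}$ is dense in $N$. By generic smoothness, $\h y+N^{\ge0}=N$ for some $y\in N^{\ge0}$. For $a\ge1$ we have $\h^{>-a}y\subset N^{>-a}$, so $\h^{\le-a}$ surjects onto $N/N^{>-a}$. Sum the inequalities $\dim N^{\le-a}\le\dim\h^{\le-a}$ over $a\ge1$. This gives
\[
 \tfrac12\bigl(\|\lambda\|_N-\Tr_N\lambda\bigr)\le\tfrac12\|\lambda\|_\h ,
\]
and therefore $\Tr_N\lambda\ge2\Delta_{H,N}(\lambda)>0$.

As $\lambda$ varies there are only finitely many sets $H\cdot N^{\ge0}$. Choose $v\in N$ outside those which are not dense. If $\lambda$ is nontrivial and $\lim_{t\to0}\lambda(t)v$ exists, then $\Tr_N\lambda>0$. Hence the point $(v,1)\in N\oplus(\det N)^{-1}$ has no limit under any nontrivial one-parameter subgroup. Its orbit is therefore closed. Its stabilizer is reductive and contains no nontrivial torus, so it is finite. The orbit does not contain $0$, so $\dim H<\dim N+1$.
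\end{proof}

\begin{lemma}\label{lem:dim}
Let $\frU=\{f\ne0\}\subset T^*V$ with $f$ semi-invariant. Let $Z$ be an irreducible closed $G$-stable subset of $\frU\cap\mu^{-1}(0)$, and put $e=\dim Z\git G$.
\begin{enumerate}
\item We have $\dim Z\le\dim V+e/2$.
\item If $\Delta(\lambda)>0$ for every nontrivial one-parameter subgroup $\lambda$ fixing a point of $\frU$, then $e\le2\dim V-2\dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $z\in Z$ has a limit $x=\lim_{t\to0}\lambda(t)z$ whose orbit is closed in $\frU$. Up to conjugacy there are countably many pairs $(\lambda,G_x^\circ)$. So we can fix a pair $(\lambda,H)$ and a smooth irreducible locally closed subset $Y\subset Z\cap(T^*V)^{\ge0}$ with the following properties. The set $GY$ is dense in $Z$. If $q:(T^*V)^{\ge0}\to(T^*V)^0$ is the projection, then every $x\in q(Y)$ lies in $Z$, has closed orbit in $\frU$, and satisfies $G_x^\circ=H$.

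The map $Gq(Y)\to Z\git G$ is dominant and its nonempty fibres are single orbits. Thus $\dim Gq(Y)=e+\dim G/H$. Let $z\in Y$ be general and put $x=q(z)$. Generic smoothness gives
\[
 T_zZ=\g z+T_zY,\qquad \dim\bigl(\g x+q(T_zY)\bigr)=e+\dim\g x .
\]
Let $\omega$ be the symplectic form. Recall that $\ker d\mu_x=(\g x)^\perp$, and put $S=(\g x)^\perp/\g x$. Since $q(Y)\subset\mu^{-1}(0)\cap(T^*V)^H$, the space $q(T_zY)$ maps onto an $e$-dimensional subspace $P\subset S^H$.

(1) The subspace $\g z$ is orthogonal to $T_zZ$, and $q$ preserves $\omega$. So the ranks of $\omega$ on $T_zZ$, on $T_zY$ and on $P$ agree, and they are at most $e$. A subspace of $T^*V$ on which $\omega$ has rank at most $e$ has dimension at most $\dim V+e/2$.

(2) As $H$-modules,
\begin{equation}\label{eq:slice}
 V\oplus V^*\simeq\g/\h\oplus(\g/\h)^*\oplus S .
\end{equation}
Hence $S$ is self-dual, and each self-dual irreducible module occurs in it with even multiplicity. So $S\simeq S^H\oplus N\oplus N^*$ for some $H$-module $N$. By \eqref{eq:slice}, $\Delta_{H,N}$ is the restriction of $\Delta$. It is positive because $H$ fixes $x$. Lemma~\ref{lem:stable} now gives
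\[
 e\le\dim S^H=2\dim V-2\dim G+2\dim H-2\dim N\le2\dim V-2\dim G.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:flat}
Suppose that $\Delta(\lambda)>0$ for every nontrivial one-parameter subgroup fixing a point of $\frX$. Then each irreducible component of $\frX\cap\mu^{-1}(0)$ has dimension $2\dim V-\dim G$. If $\Delta(\lambda)>0$ for all nontrivial $\lambda$, then $\mu$ is flat and $\dim X_0=2\dim V-2\dim G$.
\end{theorem}

\begin{proof}
Cover $\frX$ by sets $\frU$ as above. For a component $Z$ of $\frU\cap\mu^{-1}(0)$, Krull's theorem and Lemma~\ref{lem:dim} give
\[
 2\dim V-\dim G\le\dim Z\le\dim V+e/2\le2\dim V-\dim G .
\]
So equality holds throughout. For the last assertion take $\frU=T^*V$. The components of $\mu$ then form a homogeneous regular sequence, so $\mu$ is flat.
\end{proof}

\subsection{Quantum reduction and Lie algebra homology}

A \emph{$(G,c)$-module} is a finitely generated $\D(V)$-module with a compatible rational $G$-action whose derivative is given by $\mu_c$.

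Let $\g$ act on $\D(V)$ by right multiplication through $\mu_c$. Let $K_\bullet=\D(V)\otimes\Lambda^\bullet(\g)$ be the Chevalley--Eilenberg chain complex, with differential $\partial$ and homology $H_j(c)$. Thus $H_0(c)=\frL_c$. By Cartan's homotopy formula, left multiplication and the diagonal $G$-action make each $H_j(c)$ a $(G,c)$-module. We say that the reduction at $c$ is \emph{acyclic} if $H_j(c)^G=0$ for all $j>0$.

Filter $K_\bullet$ by placing $\g$ in degree $2$. Then $\gr K_\bullet$ is the Koszul complex of $\mu$, and $\gr H_j(c)$ is a subquotient of its homology. This gives the following well-known statement (cf.\ \cite{H}).

\begin{lemma}\label{lem:koszul}
If each component of $\frX\cap\mu^{-1}(0)$ has dimension $2\dim V-\dim G$, then $\Ch H_j(c)\cap\frX=\emptyset$ for $j>0$. If $\mu$ is flat, then $H_j(c)=0$ for $j>0$ and $\Ch\frL_c=\mu^{-1}(0)$.
\end{lemma}

The algebra $\gr\D(X_0,c)=(\gr\frL_c)^G$ is finitely generated and commutative. Hence
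\begin{equation}\label{eq:GK}
 \GK\D(X_0,c)=\dim\,(\Ch\frL_c)\git G ,
\end{equation}
and this number is the degree of growth of the Bernstein filtration on $\D(X_0,c)$.

\begin{lemma}\label{lem:semicont}
Suppose $H_1(c)^G=0$, and let $c'$ be a character of $\g$. Then $\GK\D(X_0,c)\le\GK\D(X_0,c+z_0c')$ for all but countably many $z_0\in\C$.
\end{lemma}

\begin{proof}
Form the complex $K_\bullet^G[z]$ over $\C[z]$ with the character $c+zc'$, and let $A$ be its zeroth homology. Then $A/(z-z_0)A=\D(X_0,c+z_0c')$. The exact sequence $H_1(c)^G\to A\xrightarrow{z}A$ shows that $A$ has no $z$-torsion.

Let $B_m$ be the $m$-th Bernstein piece of $\D(V)^G$, and let $A_m\subset A$ be the $\C[z]$-span of its image. This module is finitely generated and has no $z$-torsion. So the image of $B_m$ in $A/zA$ has dimension at most $\rk A_m$.

The modules $A/A_m$ are countably generated. For $z_0$ outside a countable set, none of them has $(z-z_0)$-torsion. Then $A_m/(z-z_0)A_m$ embeds in $A/(z-z_0)A$, so the image of $B_m$ there has dimension at least $\rk A_m$, for every $m$.
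\end{proof}

\subsection{Modules with unstable support}

Fix a Borel subgroup containing $T$, with unipotent radical $U$ and half-sum of positive roots $\rho$. For a rational $G$-module $M$, let $\Xi(M)$ be the union of the Weyl group orbits of the $\chi+\rho$, where $\chi$ runs over the highest weights of $M$.

Let $\lambda\in\frt_\R$. Let $u_1,\dots,u_m$ be the weights of $V\oplus V^*$ which are positive on $\lambda$, with multiplicity. Put $\sigma=\frac12\sum u_i$, and $u_S=\sum_{i\in S}u_i$ for $S\subset\{1,\dots,m\}$. Choose a Borel subgroup $B\supset T$ whose roots are nonnegative on $\lambda$. Let $\n$ be the nilradical of its Lie algebra and $\rho_B$ the half-sum of its roots.

\begin{lemma}\label{lem:step}
Let $M$ be a $(G,c)$-module and $\xi\in\Xi(M)$. Suppose that $\xi+u_S\notin\Xi(M)$ for all nonempty $S$. Then there is a sum $\gamma$ of distinct roots of $B$, possibly empty, such that
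\[
 \kappa=\xi-\rho_B+\sigma+\gamma\qquad\text{on }\fra(\lambda).
\]
\end{lemma}

\begin{proof}
Choose weight coordinates $x_j$ on $V$, so that $\partial_j$ has weight $w_j$. For $\nu\in\frt$ we have $\mu_c(\nu)=\kappa(\nu)-\sum_jw_j(\nu)(x_j\partial_j+\frac12)$. Let $(e_i,f_i)$, $1\le i\le m$, be the pairs $(\partial_j,x_j)$ with $w_j(\lambda)>0$ together with the pairs $(x_j,-\partial_j)$ with $w_j(\lambda)<0$. Then $e_i$ has weight $u_i$, $[e_i,f_j]=\delta_{ij}$, and
\[
 \mu_c(\nu)=(\kappa-\sigma)(\nu)-\sum_iu_i(\nu)f_ie_i\qquad(\nu\in\fra(\lambda)).
\]

The $e_i$ commute and span a $B$-submodule $L$ of $\D(V)$. Let $\eta_i$ be the dual basis of $L^*$, and $\iota_i$ the contraction with $e_i$. Then $C^\bullet=M\otimes\Lambda^\bullet(L^*)$, with differential $d=\sum e_i\eta_i$, is a complex of rational $B$-modules. For $\nu\in\fra(\lambda)$ and $h=\sum u_i(\nu)f_i\iota_i$ we have
\[
 dh+hd=\sum_iu_i(\nu)(f_ie_i+\eta_i\iota_i).
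\]
So $\nu$ acts on $C^\bullet$ as $(\kappa-\sigma)(\nu)-(dh+hd)$. Hence all weights of the cohomology of $C^\bullet$ restrict to $\kappa-\sigma$ on $\fra(\lambda)$. It follows that every weight of the hypercohomology $\mathbb H^\bullet(\n,C^\bullet)$ restricts to $\kappa-\sigma-\gamma$, with $\gamma$ as in the statement.

By Kostant's theorem \cite{Ko}, the set of weights of $H^\bullet(\n,M)$ is $\Xi(M)-\rho_B$. For $p>0$, the $B$-module $\Lambda^p(L^*)$ has a filtration with one-dimensional quotients of weights $-u_S$, $|S|=p$. By hypothesis, $\xi-\rho_B$ therefore does not occur in $H^\bullet(\n,C^p)$ for $p>0$. It does occur for $p=0$. So it occurs in $\mathbb H^\bullet(\n,C^\bullet)$.
\end{proof}

\begin{proposition}\label{prop:unstable}
Let $M$ be a $(G,c)$-module with $M^G\ne0$ and $\Ch M\cap\frX=\emptyset$. Then there is $\lambda\in\frt_\R$ with $\theta(\lambda)>0$ such that
\begin{enumerate}
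\item $c(\nu)\in\Z$ for every cocharacter $\nu\in\fra(\lambda)$;
\item $\kappa(\nu)$ is real and $\kappa(\nu)\ge\Delta(\nu)$ for every $\nu\in F(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M$ is generated by one invariant vector. Then $R=\gr M$ is a nonzero quotient ring of $\C[T^*V]$, isomorphic to $M$ as a $G$-module. The algebra $R^U$ is finitely generated, and its weights are the highest weights of $M$.

For each minimal prime $\mathfrak p$ of $R^U$, the weights of $R^U/\mathfrak p$ form a finitely generated monoid. Let $\mathcal C$ be the union of the real cones spanned by these monoids. It has two properties.
\begin{itemize}
\item All sufficiently divisible multiples of a rational point of $\mathcal C$ are weights of non-nilpotent elements of $R^U$.
\item The weights of $R^U$ lie within bounded distance of $\mathcal C$. Indeed, $R^U$ has a finite filtration whose quotients are shifts of $R^U/\mathfrak q$, with $\mathfrak q$ a $T$-stable prime.
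\end{itemize}
A vector of $R^U$ whose weight is a multiple of $\theta$ is $G$-semi-invariant, and it lifts to a semi-invariant in $\C[T^*V]$. Since $\Ch M\cap\frX=\emptyset$, the first property shows that $\theta\notin\mathcal C$.

Identify $\frt_\R$ with its dual by a rational Weyl-invariant inner product. Let $\zeta$ be a point of $\mathcal C$ nearest to $\theta$, and put $\lambda=\theta-\zeta$. As $\zeta$ is the projection of $\theta$ to a rational polyhedral cone, it is rational and orthogonal to $\lambda$. Hence $\theta(\lambda)=|\lambda|^2>0$. Since $\theta$ is Weyl-invariant, the second property gives a constant $b$ with
\begin{equation}\label{eq:far}
 |\xi-N\theta|\ge N|\lambda|-b\qquad(\xi\in\Xi(M),\ N>0).
\end{equation}

For sufficiently divisible $N$ we have $\xi_0=N\zeta+\rho\in\Xi(M)$. As long as possible, choose $\xi_{j+1}=\xi_j+u_S\in\Xi(M)$ with $S\neq\emptyset$. Write $\xi_j=N\zeta+y_j$. For fixed $j$, the vector $y_j$ lies in a finite set independent of $N$. Moreover $y_j(\lambda)\ge\rho(\lambda)+j\epsilon$ for a fixed $\epsilon>0$. Now
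\[
 |\xi_j-N\theta|=|N\lambda-y_j|\le N|\lambda|-\frac{y_j(\lambda)}{|\lambda|}+\frac{|y_j|^2}{2N|\lambda|}.
\]
Fix $j_0$ with $\rho(\lambda)+j_0\epsilon>b|\lambda|$. By \eqref{eq:far}, for large $N$ the process stops before step $j_0$.

Apply Lemma~\ref{lem:step} to the last term $\xi$. We get
\begin{equation}\label{eq:last}
 \kappa=\xi-\rho_B+\sigma+\gamma=N\zeta+\rho+u-\rho_B+\sigma+\gamma\qquad\text{on }\fra(\lambda),
\end{equation}
where $u$ is a nonnegative integral combination of the $u_i$. The weights $\xi-\rho_B$ and $\gamma$ are integral, and $\sigma-\frac12\Tr_V$ agrees on $\fra(\lambda)$ with an integral weight. This proves (1).

The vectors $u$ and $\gamma$ range over a finite set, while $N$ is unbounded. So $\zeta$ vanishes on $\fra(\lambda)$. For $\nu\in F(\lambda)$ we have $u(\nu)\ge0$, $\gamma(\nu)\ge0$ and $\rho(\nu)\ge-\rho_B(\nu)$. Thus \eqref{eq:last} gives $\kappa(\nu)\ge\sigma(\nu)-2\rho_B(\nu)=\Delta(\nu)$.
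\end{proof}

\section{Quantization of quiver varieties}\label{sec:quiver}

\subsection{Reduction at one vertex}

Let $n\ge1$, $0\le k\le n$, $G=GL(k)$ and $V=\Hom(\C^k,\C^n)$. Let $x_{pa}$ ($1\le p\le n$, $1\le a\le k$) be the matrix entries, and put
\[
 F_{ab}=\sum_px_{pa}\partial_{pb},\qquad E_{pq}=\sum_ax_{pa}\partial_{qa}.
\]
We write $c\in\C$ for the character $c\Tr$. Then $\mu_c$ sends the matrix units to $F_{ab}+c\delta_{ab}$, and $\kappa=c-n/2$. Denote the reduction by $\D_k(c)$.

The $E_{pq}$ satisfy the relations of $\gl_n$, and we use the same letters for the generators of $U(\gl_n)$. The Weyl relations give
\begin{equation}\label{eq:quad}
\begin{split}
 \sum_lE_{pl}E_{lq}-(n-k-c)E_{pq}&=\sum_{a,b}x_{pa}\partial_{qb}(F_{ba}+c\delta_{ab}),\\
 \Tr E+kc&=\sum_a(F_{aa}+c).
\end{split}
\end{equation}
Let $U(k,c)$ be the quotient of $U(\gl_n)$ by the two-sided ideal generated by the left-hand sides. Direct substitution shows
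\begin{equation}\label{eq:sym}
 U(k,c)=U(c,k),\qquad U(k,c)\simeq U(n-k,n-c)\ \text{ via }E\mapsto E+(n-k-c).
\end{equation}

Let $V^\circ\subset V$ be the set of matrices of rank $k$. The invariant sections of $\frL_c$ on $V^\circ$ form an algebra $\Gamma_k(c)$ of twisted differential operators on the Grassmannian $Gr(k,n)$. We have $GL(n)$-equivariant homomorphisms
\[
 U(k,c)\longrightarrow\D_k(c)\longrightarrow\Gamma_k(c).
\]
For a partition $\pi$ of length $\ell(\pi)\le n/2$, let $S_\pi$ be the irreducible $GL(n)$-module of highest weight $(\pi_1,\pi_2,\dots,-\pi_2,-\pi_1)$.

\begin{lemma}\label{lem:present}
Both homomorphisms are surjective. The algebra $U(k,c)$ is a multiplicity-free sum of modules $S_\pi$. The kernel of $U(k,c)\to\Gamma_k(c)$ is the sum of the components with $\ell(\pi)>\min(k,n-k)$. Moreover, $\D_k(c)=\Gamma_k(c)$ if $k\le n/2$, and $\D_k(c)=U(k,c)$ if $k>n/2$.
\end{lemma}

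\begin{proof}
Let $R$ be the quotient of the ring of polynomials in an $n\times n$ matrix $X$ by $\Tr X$ and the entries of $X^2$. The quotient of $(\C^n)^{\otimes m}\otimes(\C^{n*})^{\otimes m}$ by all insertions of the identity tensor is the space of traceless tensors. By \cite{Koi} it equals
\[
 \bigoplus_{\ell(\pi)+\ell(\pi')\le n}S_{\pi,\pi'}\otimes[\pi]\otimes[\pi'].
\]
Here $\pi,\pi'$ are partitions of $m$, $S_{\pi,\pi'}$ has highest weight $(\pi_1,\dots,-\pi'_1)$, and $[\pi]$ is the Specht module. Its coinvariants under the diagonal symmetric group form the degree $m$ part of $R$. Hence $R=\bigoplus_{\ell(\pi)\le n/2}S_\pi$.

Let $\mathcal N_d$ be the irreducible variety of square-zero matrices of rank at most $d$, where $d\le n/2$. The corner minor of size $j\le n/2$ is a highest weight vector of type $S_{(1^j)}$, and it is nonzero on $\mathcal N_d$ exactly when $j\le d$. Products of these minors therefore give all highest weight vectors of $R$. It follows that
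\begin{equation}\label{eq:Nd}
 R/(\text{minors of size }d+1)=\C[\mathcal N_d]=\bigoplus_{\ell(\pi)\le d}S_\pi .
\end{equation}

Take $d=\min(k,n-k)$. The moment map $T^*Gr(k,n)\to\mathcal N_d$ is proper and birational, and $\mathcal N_d$ is normal \cite{KP}. So $\gr\Gamma_k(c)$ embeds in $\C[\mathcal N_d]$. The image contains the generators, so $\gr\Gamma_k(c)=\C[\mathcal N_d]$ and $U(k,c)\to\Gamma_k(c)$ is onto. Since $\gr U(k,c)$ is a quotient of $R$, the assertions about $U(k,c)$ and the kernel follow.

We now use the fundamental theorems of invariant theory for $GL(k)$. The map $U(\gl_n)\to\D(V)^G$ is onto. If $J$ is its kernel, then $\gr J$ is generated by the minors of size $k+1$. The left $\D(V)^G$-module $(\D(V)\otimes\gl_k)^G$ is generated by the tensors underlying the right-hand sides of \eqref{eq:quad}. Therefore $\D_k(c)$ is the quotient of $U(k,c)$ by the image of $J$.

For $k\le n/2$, \eqref{eq:Nd} now gives $\D_k(c)=\Gamma_k(c)$. Let $k>n/2$. The ideal $J$ is generated by a submodule isomorphic to $\Lambda^{k+1}\C^n\otimes\Lambda^{k+1}\C^{n*}$, whose constituents are the $S_{(1^j)}$ with $j<n-k$. The image of this submodule in $U(k,c)$ lies in the kernel of the map to $\Gamma_k(c)$. That kernel has no such constituents, so the image is zero.
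\end{proof}

\begin{proposition}\label{prop:one}
If $k\le n/2$, the reduction is acyclic for every $c$. If $n/2<k\le n$, the following hold.
\begin{enumerate}
\item For every $c$ there is a surjective algebra homomorphism $\phi:\D_k(c)\to\D_{n-k}(n-c)$ with $E\mapsto E+(n-k-c)$.
\item If $c=r$ is an integer with $n-k<r<k$, there is a surjective algebra homomorphism $\D_k(r)\to\D_r(k)$ with $E\mapsto E$.
\item For all other values of $c$, the map $\phi$ is bijective and the reduction is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to sign and permutation, the elements of $\Sigma$ are $\nu_j=(1^j,0^{k-j})$ with $1\le j\le k$. We have $\Delta(\nu_j)=j(n/2-k+j)$. For $k\le n/2$ this is positive, so Theorem~\ref{thm:flat} and Lemma~\ref{lem:koszul} give acyclicity. Parts (1) and (2) follow from \eqref{eq:sym} and Lemma~\ref{lem:present}.

We prove (3). By Lemma~\ref{lem:present}, $\ker\phi$ is the sum of the components $S_\pi$ of $\D_k(c)$ with $\ell(\pi)>n-k$. This is also the kernel of $\D_k(c)\to\Gamma_k(c)$.

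The Fourier transform $x_{pa}\mapsto\partial_{pa}$, $\partial_{pa}\mapsto-x_{pa}$ sends $F_{ab}+c\delta_{ab}$ to $-(F_{ba}+(n-c)\delta_{ab})$. It sends $E_{pq}$ to $-E_{qp}-k\delta_{pq}$, so it preserves each self-dual type $S_\pi$. Both assertions of (3) are thus invariant under $c\mapsto n-c$. We may assume $\operatorname{Re}c\le n/2$.

Take $\theta=\det$, so that $\frX=T^*V^\circ$. We claim that a $(G,c)$-module whose characteristic variety misses $\frX$ has no nonzero invariants. Otherwise, let $\lambda$ be given by Proposition~\ref{prop:unstable}. It has $j\ge1$ positive entries. The coordinate cocharacter at any one of them lies in $\fra(\lambda)$, so $c\in\Z$. The indicator vector of these entries lies in $F(\lambda)$, so $j(c-n/2)\ge j(n/2-k+j)$. Thus $n-k<c\le n/2<k$, which is excluded. This proves the claim.

The map $\mu$ is a submersion on $\frX$, so the claim and Lemma~\ref{lem:koszul} give acyclicity. An element $m\in\ker\phi\subset\frL_c^G$ vanishes on $V^\circ$, so it is killed by a power of each maximal minor of $x$. The claim applied to $\D(V)m$ gives $m=0$.
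\end{proof}

\subsection{Reflections}\label{sec:refl}

Let $Q$, $\bv$ and $\kappa$ be as in the introduction. Then $\dim V-\dim G=p(\bv)$. The map $\mu_c-\kappa$ is the symmetrically ordered quantization of $\mu$, which depends only on the symplectic $G$-module $T^*V$. So for fixed $\kappa$ the complex $K_\bullet$ does not depend on the orientation of $Q$. We write $\D(\bv,\kappa)$ for $\D(X_0,c)$, and we call the pair $(\bv,\kappa)$ acyclic or exceptional when the corresponding property holds for $c$.

Let $\eps_i$ be the simple roots and $s_i$ the simple reflections. Put $(s_i\kappa)_j=\kappa_j-(\eps_i,\eps_j)\kappa_i$, so that $s_i\kappa\cdot s_i\beta=\kappa\cdot\beta$. We use three facts from \cite[Chapter 5]{Kac1}. Roots have connected support. Strings in the direction of a real root are unbroken. The Weyl group preserves the set of positive imaginary roots.

\begin{proposition}\label{prop:refl}
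Let $\bv\neq\eps_i$ be a positive root with $(\bv,\eps_i)>0$.
\begin{enumerate}
\item The algebra $\D(\bv,\kappa)$ surjects onto $\D(s_i\bv,s_i\kappa)$.
\item If $\beta=\eps_i$ satisfies \eqref{eq:exc}, then $\D(\bv,\kappa)$ surjects onto some $\D(\bv',\kappa')$, where $\bv'<\bv$ is a positive root with $p(\bv')>p(\bv)$.
\item Otherwise the surjection in (1) is bijective, and $(\bv,\kappa)$ is acyclic if and only if $(s_i\bv,s_i\kappa)$ is acyclic.
\item The pair $(\bv,\kappa)$ is exceptional if and only if $\eps_i$ satisfies \eqref{eq:exc} or $(s_i\bv,s_i\kappa)$ is exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient all arrows at $i$ away from $i$. Then $V=\Hom(\C^k,\C^n)\oplus V'$, where $k=v_i$ and $2k-n=(\bv,\eps_i)$. The $i$-th entry of the positive root $s_i\bv$ is $n-k$, so $n/2<k\le n$.

We have $\g=\gl_k\oplus\g'$, where $\g'\subset\bigoplus_{j\ne i}\gl(v_j)$ consists of the elements of total trace zero. The character on $\gl_k$ is $c_i=\kappa_i+n/2$. Thus $\eps_i$ satisfies \eqref{eq:exc} exactly when $c_i$ is an integer with $n-k<c_i<k$.

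Regard $K_\bullet$ as a double complex, and take invariants and homology for $\gl_k$ first. This gives
\begin{equation}\label{eq:stages}
 H_j(c)^G\simeq H_j\bigl(\g',\D_k(c_i)\otimes\D(V')\bigr)^{\g'} .
\end{equation}
For $j=0$ this always holds and is an isomorphism of algebras. It holds for all $j$ if the reduction defining $\D_k(c_i)$ is acyclic.

Let $A\in\g'$ act on $\C^n$ by the matrix $(A_{pq})$. Its action on the right-hand side of \eqref{eq:stages} is through
\[
 -\sum_{p,q}A_{pq}\Bigl(E_{qp}+\frac k2\delta_{pq}\Bigr)+\mu'(A)+\sum_{j\ne i}\kappa_j\Tr A_j ,
\]
where $\mu'$ is the symmetrically ordered moment map of $V'$. The map $\phi$ of Proposition~\ref{prop:one} sends $E+k/2$ to $E+(n-k)/2-\kappa_i$. Also $n-c_i=-\kappa_i+n/2$. So $\phi$ carries the displayed element to the corresponding element for $(s_i\bv,s_i\kappa)$. Since taking invariants is exact, (1) and (3) follow from Proposition~\ref{prop:one}.

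For (2), put $r=c_i$ and use the surjection $\D_k(r)\to\D_r(k)$ instead. It respects the displayed elements up to a character of $\g'$. It therefore induces a surjection onto some $\D(\bv',\kappa')$ with $\bv'=\bv-(k-r)\eps_i$. This vector lies in the string between $\bv$ and $s_i\bv$, so it is a positive root. Finally $p(\bv')-p(\bv)=r(n-r)-k(n-k)>0$.

For (4), let $R(\bv)$ be the set of positive real roots $\beta<\bv$ with $(\bv,\beta)\ge2$. For $\beta\in R(\bv)$, the vector $\gamma=\bv-\beta$ is a positive root with $(\gamma,\gamma)=(\bv,\bv)+2-2(\bv,\beta)\le0$. So $\gamma$ is imaginary and $s_i\gamma$ is positive. The same argument applies to $s_i\bv$, and $\eps_i\notin R(s_i\bv)$. Hence $s_i$ is a bijection from $R(\bv)\setminus\{\eps_i\}$ onto $R(s_i\bv)$. It preserves \eqref{eq:exc}.
\end{proof}

\begin{lemma}\label{lem:fund}
Let $\bv$ be a simple root, or a positive root with $(\bv,\eps_i)\le0$ for all $i$. Then $\GK\D(\bv,\kappa)\ge2p(\bv)$. If $\bv$ is indivisible or $(\bv,\bv)\neq0$, then equality holds and $(\bv,\kappa)$ is acyclic.
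\end{lemma}

\begin{proof}
For a simple root, $V$ and $G$ are trivial. Consider the other case. The function $\Delta$ is linear on each cone obtained by fixing the order of all the diagonal entries. Modulo scalars, such a cone is spanned by projections $\nu_\beta$ onto coordinate subspaces of dimension $0<\beta<\bv$. We have $\Delta(\nu_\beta)=-\frac12(\beta,\bv-\beta)$.

Put $b_i=\beta_i/v_i$ on the support of $\bv$. As in \cite{Kac2},
\[
 (\beta,\bv-\beta)=\sum_ib_i(1-b_i)v_i(\bv,\eps_i)+\frac12\sum_{i\ne j}(\eps_i,\eps_j)v_iv_j(b_i-b_j)^2\le0 .
\]
If equality holds, then all $b_i$ are equal and $(\bv,\eps_i)=0$ on the support. In that case the support is an extended Dynkin quiver and $\bv=m\delta$, where $\delta$ is its minimal imaginary root and $m\ge2$. In all other cases $\Delta$ is positive, and we conclude by Theorem~\ref{thm:flat}, Lemma~\ref{lem:koszul} and \eqref{eq:GK}.

It remains to prove $\GK\D(m\delta,\kappa)\ge2$. A general representation of dimension $m\delta$ is a direct sum of $m$ representations of dimension $\delta$, and its endomorphism algebra is $\C^m$ \cite{Kac2}. Since $c\cdot\delta=0$, the character $c$ vanishes on the general stabilizers. So near a general point of $V$, the equations $\mu_c(\g)f=0$ define a flat connection along the foliation by orbits. This foliation has positive codimension, as $\dim V-\dim G=1$. By the Frobenius theorem, the germs of holomorphic solutions form an infinite-dimensional space.

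By Kashiwara's constructibility theorem \cite{Ka}, $\frL_c$ is therefore not holonomic. So $\Ch\frL_c$ has a component of dimension greater than $\dim V$. Lemma~\ref{lem:dim}(1) and \eqref{eq:GK} give the required inequality.
\end{proof}

\section{BRST cohomology}\label{sec:brst}

We return to a general pair $(G,V)$. Let $A_i$ be a basis of $\g$, with $[A_i,A_j]=\sum_k\chi_{ij}^kA_k$. The Clifford algebra $Cl(\g\oplus\g^*)$ has odd generators $\psi_i$ of degree $-1$ and $\psi_i^*$ of degree $1$. The only nonzero supercommutators among them are $[\psi_i,\psi_i^*]=1$. In $C=\D(V)\otimes Cl(\g\oplus\g^*)$ put
\[
 Q_c=\sum_i\mu_c(A_i)\psi_i^*-\frac12\sum_{i,j,k}\chi_{ij}^k\psi_i^*\psi_j^*\psi_k .
\]
With this sign convention $Q_c^2=0$. The graded algebra $H^\bullet_{BRST,c}(\g,\D(V))$ is the cohomology of $C$ with respect to $d=[Q_c,\,\cdot\,]$; see \cite{KS,Ku}.

\section{Computing BRST cohomologies}\label{sec:comp}

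\subsection{Double complex}

The next statement is a formal consequence of the double complex of \cite{KS,Ku} and of complete reducibility.

\begin{proposition}\label{prop:double}
For every $(G,V,c)$ we have
\[
 H^n_{BRST,c}(\g,\D(V))\simeq\bigoplus_{j\ge0}H_j(c)^G\otimes H^{n+j}_{DR}(G).
\]
The inclusion $\Theta_c$ of the summands with $j=0$ is a homomorphism of graded algebras. It is bijective if and only if the reduction is acyclic.
\end{proposition}

\begin{proof}
Identify $K_\bullet$ with the subalgebra of $C$ generated by $\D(V)$ and the $\psi_i$. Multiplication gives $C\simeq\Lambda(\g^*)\otimes K_\bullet$. The derivation $d$ restricts to the Chevalley--Eilenberg differential on $\Lambda(\g^*)$. For $y\in K_\bullet$ we have $dy=\partial y+\sum_i\psi_i^*(A_i\cdot y)$, where the dot is the derivative of the $G$-action. So $C$ is the total complex of Lie algebra cochains with coefficients in $K_\bullet$.

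As a complex of rational $G$-modules, $K_\bullet$ is the direct sum of $K_\bullet^G$ and a complex with no trivial constituents. A nontrivial irreducible $G$-module has zero $\g$-cohomology. Also $\Lambda(\g^*)^G\simeq H^\bullet(\g,\C)\simeq H^\bullet_{DR}(G)$ as algebras. Hence $\Lambda(\g^*)^G\otimes K_\bullet^G\to C$ is a quasi-isomorphism, which gives the formula.

The commuting subalgebras $\D(V)^G$ and $\Lambda(\g^*)^G$ of $C$ consist of cocycles, and their product represents the summands with $j=0$. So $\Theta_c$ is multiplicative.
\end{proof}

\subsection{Vanishing of negative BRST cohomologies}

\begin{theorem}\label{thm:general}
If $c$ is not resonant, or if $\mu$ is flat, then $\Theta_c$ is an isomorphism of graded algebras
\[
 \D(X_0,c)\otimes H^\bullet_{DR}(G)\simeq H^\bullet_{BRST,c}(\g,\D(V)).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:double} it suffices to prove acyclicity. In the flat case this is Lemma~\ref{lem:koszul}.

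Let $c$ be non-resonant. Choose a general rational character $\theta$ close to $-\operatorname{Re}\kappa$. Since $\Sigma$ is finite, we can arrange that for all $\nu\in\Sigma$:
\begin{enumerate}
\item[(a)] if $\theta(\nu)>0$, then $\operatorname{Re}\kappa(\nu)\le0$;
\item[(b)] if $\theta(\nu)=0$, then every character of $\g$ vanishes on $\nu$.
\end{enumerate}

Let $\lambda$ be a nonzero cocharacter of $T$ fixing a point of $\frX$. Every $\nu\in\Sigma\cap F(\lambda)$ fixes the same point, so $\theta(\nu)=0$. By (b), $c(\nu)=\kappa(\nu)=0$. Non-resonance then gives $\Delta(\nu)>0$. As $\Delta$ is linear on $F(\lambda)$, we get $\Delta(\lambda)>0$. Theorem~\ref{thm:flat} and Lemma~\ref{lem:koszul} now show that $\Ch H_j(c)\cap\frX=\emptyset$ for $j>0$.

Suppose $H_j(c)^G\ne0$ for some $j>0$, and let $\lambda'$ be the vector given by Proposition~\ref{prop:unstable}. Since $\theta(\lambda')>0$, some $\nu\in\Sigma\cap F(\lambda')$ has $\theta(\nu)>0$. That proposition and (a) give $c(\nu)\in\Z$ and $\Delta(\nu)\le\kappa(\nu)\le0$. Thus \eqref{eq:res} holds, a contradiction.
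\end{proof}

\subsection{Non-vanishing of negative BRST cohomologies}

\begin{theorem}\label{thm:quiver}
Let $\bv$ be a positive root of a loop-free quiver, and assume that $\bv$ is indivisible or $(\bv,\bv)\ne0$.
\begin{enumerate}
\item If $c$ is not exceptional, then $\Theta_c$ is an isomorphism and $\GK\D(X_0,c)=2p(\bv)$.
\item If $c$ is exceptional, then $H^{-1}_{BRST,c}(\g,\D(V))\ne0$ and $\GK\D(X_0,c)>2p(\bv)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on the height of $\bv$. The hypothesis on $\bv$ is invariant under reflections. The roots in Lemma~\ref{lem:fund} are settled there. For any other $\bv$, choose $i$ with $(\bv,\eps_i)>0$. By Proposition~\ref{prop:refl}(3) and (4), acyclicity and the value of $\GK$ follow from the same statements for $(s_i\bv,s_i\kappa)$. Proposition~\ref{prop:double} finishes the proof.

(2) We first show that for \emph{every} positive root $\bv$ and every $\kappa$,
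\begin{equation}\label{eq:lower}
 \GK\D(\bv,\kappa)\ge2p(\bv),\ \text{ with strict inequality if $(\bv,\kappa)$ is exceptional.}
\end{equation}
We again use induction on the height. The roots in Lemma~\ref{lem:fund} have no exceptional parameters, so \eqref{eq:lower} holds for them. For any other $\bv$, choose $i$ with $(\bv,\eps_i)>0$. If $\eps_i$ satisfies \eqref{eq:exc}, then Proposition~\ref{prop:refl}(2) and induction give
\[
 \GK\D(\bv,\kappa)\ge\GK\D(\bv',\kappa')\ge2p(\bv')>2p(\bv).
\]
If it does not, Proposition~\ref{prop:refl}(3) and (4) reduce \eqref{eq:lower} to the pair $(s_i\bv,s_i\kappa)$.

Now let $\bv$ be as in the theorem, let $c$ be exceptional, and suppose that $H^{-1}_{BRST,c}=0$. Proposition~\ref{prop:double} gives $H_1(c)^G=0$. A real root $\beta<\bv$ is not proportional to the root $\bv$. So the exceptional parameters form a finite union of proper hyperplanes, and a general line through $c$ contains only finitely many of them. Lemma~\ref{lem:semicont} and part (1) then give $\GK\D(X_0,c)\le2p(\bv)$. This contradicts \eqref{eq:lower}.
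\end{proof}

\subsection{Examples}

\subsubsection{Flat moment maps}
The moment maps of the three families treated in \cite{Ku} are flat. So the formula $H^\bullet_{BRST,c}\simeq\D(X_0,c)\otimes H^\bullet_{DR}(G)$ holds for them at every parameter, including those of infinite global dimension.

\subsubsection{Grassmannians}
Let $G=GL(k)$ act on $\Hom(\C^k,\C^n)$, with $1\le k\le n$. This is the quiver with two vertices and $n$ arrows, with $\bv=(k,1)$. The moment map is not flat when $n\le2k-2$. If $c$ is an integer with $n-k<c<k$, then $H^{-1}_{BRST,c}\ne0$. For every other $c\in\C$,
\[
 H^\bullet_{BRST,c}(\gl_k,\D(V))\simeq\Gamma_k(c)\otimes\Lambda(e_1,e_3,\dots,e_{2k-1}),\qquad\deg e_j=j .
\]

\subsubsection{Quiver varieties of type ADE}
Take a Dynkin quiver with framing $(w_i)$ and dimension vector $(v_i)$. Suppose that $\eta=\sum w_i\varpi_i-\sum v_i\eps_i$ is a weight of the irreducible module of highest weight $\sum w_i\varpi_i$. Adding a framing vertex $\infty$ gives a root $\bv$ with $v_\infty=1$.

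For $\beta$ as in \eqref{eq:exc}, the root $\bv-\beta$ is imaginary, so its support contains $\infty$. Thus $\beta$ is a root of the Dynkin quiver, and $(\bv,\beta)=-(\eta,\beta)$. Therefore $\Theta_c$ fails to be an isomorphism exactly when
\[
 \kappa\cdot\beta-\tfrac12(\eta,\beta)\in\{1,\dots,-(\eta,\beta)-1\}
\]
for some positive root $\beta$ of the Dynkin quiver with $(\eta,\beta)\le-2$.

\end{document}
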